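\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem*{prop*}{Proposition}
\newtheorem*{cor*}{Corollary}
\theoremstyle{definition}
\newtheorem{rmk}{Remark}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Ext}{\mathrm{Ext}}
\newcommand{\DD}{\underline{\underline{D}}}
\newcommand{\Rq}{R[\![q]\!]}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}

\begin{document}

\title{The beta family at all primes and the image of the $f$--invariant}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a closed formula, valid at every prime $p$, for the $f$--invariants of the beta elements $\beta_{sp^n/j,i+1}$. It is a polynomial in a single divided congruence. We then show that an isogeny congruence cuts out exactly the image of the $f$--invariant, at every prime and in every degree, with one exception: for $p=2$ the image has index two in the $18$--stem.
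\end{abstract}

\section{Introduction and statement of the results}

Fix a prime $p$. A basic approximation to the stable homotopy groups of the sphere is provided by the Adams--Novikov spectral sequence
$$\Ext^{s,t}=\Ext^{s,t}_{BP_*BP}(BP_*,BP_*)\Rightarrow(\pi_{t-s}S^0)_{(p)}.$$
Its 2--line was computed by Miller, Ravenel and Wilson for odd $p$ \cite{MRW} and by Shimomura for $p=2$ \cite{Shi}. The answer involves certain elements $x_n\in v_2^{-1}BP_*$ and the integers $a_0=1$, $a_1=p$ and, for $m\geq2$,
$$a_m=p^m+p^{m-1}-1\quad(p\text{ odd}),\qquad a_m=3\cdot2^{m-1}\quad(p=2).$$
Consider indices satisfying
\begin{equation}\label{indices}
m,i\geq0,\quad n=m+i,\quad s\geq1,\quad p\nmid s,\quad p^i\mid j,\quad 1\leq j\leq a_m.
\end{equation}
Provided that $j\leq p^n$ if $s=1$, the greek letter map $\eta$ produces
\begin{equation}\label{betas}
\beta_{sp^n/j,i+1}=\eta\left(x_n^s/p^{i+1}v_1^j\right)\in\Ext^{2,2k},\qquad k=sp^n(p^2-1)-j(p-1).
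\end{equation}
For odd $p$ these classes generate the 2--line. For $p=2$ one also needs halves of some of them, and products $\alpha_1\bar\alpha_t$ of classes on the 1--line.

Laures' $f$--invariant \cite{Lau} embeds $\Ext^{2,2k}$ into a group $\DD_k\otimes\Q/\Z$ built from divided congruences of modular forms. This raises two problems: to compute its values, and to describe its image arithmetically. Concerning the first, Hornbostel and Naumann \cite{HN} treated $\beta_t$ for $p\nmid t$ and $\beta_{s2^n/2^n}$, and von Bodecker \cite{vB} treated the whole beta family at $p=2$. For $p\geq5$, Behrens and Laures \cite{BL} expressed $f$ through the modular forms whose existence had been proved by Behrens \cite{Beh}. Larson \cite{Lar} found these forms for the elements of order five at $p=5$. Ono \cite{Ono} proved Larson's conjecture that, for elements of order $p\geq5$, a power of $\Delta$ satisfies Behrens' conditions precisely when $j\leq p^n$. Apart from sample calculations, these results leave open the elements with $j>p^n$ for $p\geq7$, the elements of higher order for odd $p$, and most of the family at $p=3$.

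Concerning the second problem, the congruences of \cite{Beh,BL} for $p\geq5$ describe a chromatic $E_1$--term. This group is larger than the 2--line in infinitely many degrees. Behrens and Laures ask for an extension of their results to $p=2,3$, and Behrens and Ormsby \cite{BO} have recovered the chromatic $E_1$--term at $p=2$ from isogenies of degree three.

We solve both problems at all primes. Let $\Gamma=\Gamma_1(N)$, where the level $N$ and a lift $A$ of the Hasse invariant are chosen as follows:
$$(N,A)=\begin{cases}
\bigl(3,\ E_1=1+6\sum_{r\geq1}\sum_{d\mid r}(\frac d3)q^r\bigr)&p=2,\\
\bigl(2,\ 2E_2(q^2)-E_2(q)\bigr)&p=3,\\
\bigl(1,\ E_{p-1}\bigr)&p\geq5.
\end{cases}$$
Put $R=\Z_{(p)}$, and let $M_k$ denote the holomorphic forms of weight $k$ for $\Gamma$ with $q$-expansion in $\Rq$. Let $D_k$ consist of the sums $\varphi=\sum_{w=0}^k\varphi_w$, $\varphi_w\in M_w\otimes\Q$, with $\varphi(q)\in\Rq$, and put $\DD_k=D_k+\Q+M_k\otimes\Q$. Finally, set
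$$\tau=\frac{A-1}{p},\qquad\lambda=\tau^p-\tau.$$

\begin{thm}\label{formula}
For every prime $p$ and every element \eqref{betas}, we have
$$f\left(\beta_{sp^n/j,i+1}\right)\equiv\frac{\lambda^{sp^n}}{p^{i+1}}-\frac sp\,\lambda^{sp^n-p^{m-1}}\left(\tau^{p^{m-1}}+\tau^{p^{m-2}}-2\tau\right)\mod\DD_k,$$
where the second summand is to be omitted if $m\leq1$. If $m\geq2$, the second summand lies in $\DD_k$ if and only if $j\leq p^m-p^{m-2}$.
\end{thm}

For example, $f(\beta_{9/9})=(\lambda^9-\lambda^7)/3$ at $p=3$. At $p=2$ we have $\lambda\equiv(E_1^2-1)/4$ mod $2$, and the formula reduces to \cite[Theorems 1 and 2(i),(ii)]{vB}. The remaining generators at $p=2$ are treated in \cite{vB,vBprod}.

For $p\geq5$, Behrens' form $f_{sp^n/j,i+1}$ represents the image of $x_n^s$ modulo $(p^{i+1},E_{p-1}^j)$; his normalization at the cusp only subtracts a multiple of $E_{p-1}^j$. We obtain all of these forms. Let $\Lambda\in M_{p^2-1}$ be any form congruent to $2\sum_{p\nmid d}\sigma_{p-2}(d)q^d$ mod $p$, and put $e_{m-2}=1$ and $e_r=2$ for $r<m-2$.

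\begin{cor*}
For $p\geq5$ and indices as in \eqref{indices}, the image of $x_n^s$ modulo $(p^{i+1},E_{p-1}^j)$ is
$$\left(\tfrac{-1}{p}\right)^s\Delta^{sp^n(p^2-1)/12}-sp^i\sum_{r=0}^{m-2}e_r\,\Lambda^{sp^n-p^{m-1}+p^r}E_{p-1}^{(p+1)(p^{m-1}-p^r)}.$$
\end{cor*}

To describe the image of $f$, choose a set $L$ of primes $\ell\neq p$, $\ell\equiv1$ mod $N$, which generates a dense subgroup of $\Z_p^\times$. A single prime suffices for odd $p$, and $L=\{7,13\}$ will do for $p=2$. Let $C_k\subset\DD_k\otimes\Q/\Z$ consist of the classes of those $\varphi=\sum_{w=0}^k\varphi_w$ which satisfy
\begin{equation}\label{congruence}
\sum_{w=0}^k\ell^w\varphi_w(q^\ell)-\varphi(q)\in\Rq+M_k\bigl(\Gamma\cap\Gamma_0(\ell)\bigr)\otimes\Q\quad\text{for all }\ell\in L.
\end{equation}

\begin{thm}\label{image}
Let $p$ be any prime and $k\geq1$. Unless $(p,k)=(2,10)$, the $f$--invariant is an isomorphism
$$f\colon\Ext^{2,2k}\longrightarrow C_k.$$
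For $(p,k)=(2,10)$, its image has index two in $C_k$, and the other coset is represented by $\lambda^4/8$.
\end{thm}

The superfluous chromatic classes are excluded by the requirement that $\varphi$ involve only weights $\leq k$. This is a consequence of the following bound, which is attained by the powers of $\tau$.

\begin{thm}\label{denominators}
If $\sum_{w=0}^k\varphi_w\in D_k$, then $p^{\lfloor k/(p-1)\rfloor}\varphi_k\in M_k$.
\end{thm}

The proofs occupy the next section. For Theorem \ref{formula} we follow the plan of \cite{vB} and study the $x_n$ under an elliptic orientation. Von Bodecker's observation that $v_3$ becomes divisible by $v_1$ turns out to hold mod $p$ at every prime, and the recursion for the $x_n$ then telescopes. Next, we prove Theorem \ref{denominators} by means of Eisenstein series of weight one and $p$-power level. Finally, we combine it with the density argument of \cite{Beh,BLaw} to obtain Theorem \ref{image}. The computations of \cite{MRW,Shi} are used as input; we do not reprove them.

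\section{Proof of the Theorems}

\subsection{Preliminaries}

A level structure is understood to be an embedding of $\mu_N$, so that the cusp $\infty$ is rational. (The cube root of unity adjoined in \cite{vB} merely extends scalars.) The ring $M_*$ is polynomial over $R$ on two generators, of weights $(1,3)$ for $p=2$, $(2,4)$ for $p=3$, and $(4,6)$ for $p\geq5$. For $p\leq3$ we may take $A$ as the first generator. Put $V_k=(M_*[A^{-1}])_k\otimes\Q$.

Unless a modulus is given, $\equiv$ denotes congruence of $q$-expansions modulo $\Rq$. For fixed $k$ and $a\in R^\times$, define
$$\psi^a\varphi=\sum_wa^{k-w}\varphi_w,\qquad\Theta_\ell\varphi=\sum_w\ell^w\varphi_w(q^\ell)=\ell^k\,(\psi^{1/\ell}\varphi)(q^\ell).$$
We need three facts from Katz' theory \cite{Ka73,Ka75}; see also \cite[section 3]{HN}.
\begin{itemize}
\item[(K1)] If a sum $\varphi$ of forms of level $\Gamma_1(N')$, $p\nmid N'$, has a $p$-integral expansion, then so does $\sum_wa^{k-w}\varphi_w|\gamma$, for all $a\in R^\times$ and $\gamma\in SL_2(\Z)$.
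\item[(K2)] A sum $\varphi$ of rational forms for $\Gamma$ satisfies $\psi^a\varphi\equiv\varphi$ for all $a$ if and only if $\varphi\equiv g$ for some $g\in V_k$.
\item[(K3)] A section of $\omega^k\otimes\Q/\Z$ on the ordinary locus, at level $\Gamma$ or $\Gamma\cap\Gamma_0(\ell)$, vanishes if its $q$-expansion does.
\end{itemize}
By (K1), condition \eqref{congruence} depends only on the class of $\varphi$ modulo $\DD_k$.

The universal curve has a Weierstrass equation over $M_*$. Let $F$ be the $p$-typicalization of its formal group law, classified by $\phi\colon BP_*\to M_*$. The $q$-expansion of $F$ is strictly isomorphic to the law $G$ with logarithm $\sum x^{p^r}/p^r$. We write $v_r$ also for the images of the Hazewinkel generators. Since $v_1$ lifts the Hasse invariant and $\eta_R(v_1)=v_1+pt_1$, we may change the coordinate on $F$ so that
$$v_1=A.$$

Let us recall the definition of $f$ (cf.\ \cite[section 2]{HN}), with the sign used in \cite{BL,vB}. An element $\xi$ of $BP_*BP\otimes\Q=BP_*\otimes BP_*\otimes\Q$ can be evaluated on a pair of $p$-typical laws over a torsion-free $R$-algebra $S$. The value lies in $S$ if $\xi\in BP_*BP$ and the two laws are strictly isomorphic. For $k>0$, a class in $\Ext^{2,2k}$ is the coboundary of some $\xi$ of degree $2k$. As this coboundary is integral, strictly isomorphic laws satisfy
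\begin{equation}\label{cocycle}
\xi(F_0,F_2)\equiv\xi(F_0,F_1)+\xi(F_1,F_2)\mod S.
\end{equation}
The $f$--invariant is the class of $\xi(G,F)\in D_k\otimes\Q$ modulo $\DD_k$. By \eqref{cocycle}, it does not depend on the coordinate on $F$. Laures \cite{Lau} proved that $f$ is injective.

Put $\cN^2=BP_*/(p^\infty,v_1^\infty)$ and $\cM^2=v_2^{-1}\cN^2$, and write $H^0$ for the primitives of a comodule. The greek letter map is defined on $H^0\cN^2\subset H^0\cM^2$. Let
$$P_k=\bigl(M_*/(p^\infty,A^\infty)\bigr)_k=V_k\big/\bigl((M_*[A^{-1}])_k+M_k\otimes\Q\bigr).$$
The sequence $(p,A,v_2)$ is a system of parameters of the polynomial ring $M_*$, whose local cohomology lies in degree three and in negative weights. Hence inverting $v_2$ does not change $P_k$ for $k\geq0$, and $\phi$ maps $H^{0,2k}\cM^2$ to $P_k$. Taking $q$-expansions defines
$$\rho\colon P_k\longrightarrow\Q[\![q]\!]\big/\bigl(\Rq+\Q+M_k\otimes\Q\bigr).$$
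The target contains $\DD_k\otimes\Q/\Z$ as a subgroup. The first part of the next lemma is the argument of \cite[section 4]{BL}.

\begin{lem}\label{expansion}
\textup{(i)} We have $f(\eta(y))=\rho\phi(y)$ for $y\in H^{0,2k}\cN^2$, $k>0$.\\
\textup{(ii)} The map $\rho$ is injective for $k\geq3$.
\end{lem}

\begin{proof}
(i) Write $y=x/p^ev_1^j$ with $x\in BP_*$ and $p^{e-1}\mid j$. Then $\eta_R(x)-x=v_1^jb+p^eb'$ with $b,b'\in BP_*BP$, and $\eta(y)$ is the coboundary of $\xi=b/p^e$. Since $v_1$ takes the value $1$ on $G$, the series $\xi(G,F)$ is congruent to $\phi(x)/p^e$ up to a constant. Finally, $A^j\equiv1$ mod $p^e$.

(ii) An element of the kernel is represented by some $g\in V_k$ which is congruent to a constant $c$. By (K2), $(a^k-1)c\in R$ for all $a\in R^\times$. If $k\geq4$ is even, von Staudt's theorem gives $c\equiv cE_k$. If $k$ is odd, then $2c\in R$, so either $c\equiv0$, or $p=2$ and $c\equiv cA^k$. In all cases $g$ is congruent to a holomorphic form, and (K3) applies.
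\end{proof}

\subsection{The image under the orientation}

The first part of the following lemma is the Artin--Schreier equation used in \cite{HN}.

\begin{lem}\label{generators}
\textup{(i)} We have $v_2\equiv\lambda$ mod $p\Rq$.\\
\textup{(ii)} The form $v_3$ lies in the ideal $(p,A)$ of $M_*$.
\end{lem}

\begin{proof}
(i) Let $t_1,t_2\in\Rq$ be the first coefficients of the strict isomorphism between $G$ and $F$. Comparing logarithms gives
$$A=1+pt_1,\qquad pv_2+A^{p+1}=1+pt_1^p+p^2t_2.$$
Thus $t_1=\tau$, and the claim follows from $A^{p+1}\equiv1+p\tau$ mod $p^2$.

(ii) For $p=2$ and $p=3$, the ring $M_*/(p,A)$ is polynomial on one generator, of weight $3$ and $4$, respectively. It therefore vanishes in the weight of $v_3$, which is $7$ and $26$, respectively.

For $p\geq5$, the ring $M_*/(p,A)$ is reduced \cite{SwD}, so it suffices to show that $v_3$ vanishes at every supersingular curve. Such a curve has a model over $\F_{p^2}$ whose Frobenius endomorphism is $[-p]$ (these are the Deuring models also used in \cite{Ono}). Choose an invariant differential over $\F_{p^2}$. Then $F$ specializes to a $p$-typical law over $\F_{p^2}$ with $[-p](x)=x^{p^2}$, hence with $[p](x)=-x^{p^2}$. Comparison with $[p](x)=\sum^Fv_rx^{p^r}$ shows that $v_2=-1$ and $v_3=0$ at this point.
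\end{proof}

The elements $x_r$ of \cite{MRW,Shi} are
\begin{align*}
x_0&=v_2,\qquad x_1=v_2^p-v_1^pv_2^{-1}v_3,\\
x_2&=x_1^p-v_1^{p^2-1}v_2^{p^2-p+1}-v_1^{p^2+p-1}v_2^{p^2-2p}v_3,\\
x_r&=x_{r-1}^p-2v_1^{(p+1)(p^{r-1}-1)}v_2^{p^r-p^{r-1}+1}\qquad(r\geq3),
\end{align*}
except that $x_r=x_{r-1}^2$ for $p=2$, $r\geq3$. With $e_{m-2}=1$ and $e_r=2$ for $r<m-2$, put
$$\epsilon_m=\sum_{r=0}^{m-2}e_r\,v_2^{p^m-p^{m-1}+p^r}A^{(p+1)(p^{m-1}-p^r)}\in M_*.$$
In particular, $\epsilon_0=\epsilon_1=0$.

\begin{lem}\label{reduction}
For indices as in \eqref{indices}, we have
$$\phi(x_n^s)\equiv v_2^{sp^n}-sp^i\,v_2^{sp^n-p^m}\epsilon_m\mod(p^{i+1},A^j).$$
\end{lem}

\begin{proof}
We first claim that, for $m\geq1$,
\begin{equation}\label{modp}
\phi(x_m)\equiv v_2^{p^m}-\epsilon_m\mod\bigl(p,A^{p^m+p^{m-1}}\bigr).
\end{equation}
For $m=1$ and $m=2$, the terms involving $v_3$ lie in this ideal by Lemma \ref{generators}(ii), which gives the claim. For $m\geq3$, raise the previous congruence to the $p$th power. This produces the summands of $\epsilon_m$ with $r\geq1$, and the recursion for $x_m$ supplies the one with $r=0$. (That summand vanishes mod $2$ if $p=2$.)

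Now work in $v_2^{-1}M_*/(A^j)$. The definitions show that $x_{r+1}\equiv x_r^p$ mod $v_1^{a_r}$ for all $r\geq0$. Since $j\leq a_m$, it follows that $\phi(x_n)=\phi(x_m)^{p^i}$. Moreover, $\phi(x_m)\equiv v_2^{p^m}-\epsilon_m$ mod $p$, by \eqref{modp} or trivially if $m=0$. Therefore
$$\phi(x_n^s)\equiv\bigl(v_2^{p^m}-\epsilon_m\bigr)^{sp^i}\mod p^{i+1}.$$
For $m\geq2$, the form $\epsilon_m$ is divisible by $A^{p^m-p^{m-2}}$, and $2(p^m-p^{m-2})\geq p^m+p^{m-1}\geq j$. Thus $\epsilon_m^2=0$ in our ring, and the binomial theorem completes the proof.
\end{proof}

\subsection{Explicit computations}

\begin{proof}[\bf Proof of Theorem \ref{formula}]
We take $q$-expansions in Lemma \ref{reduction}. Since $p^i\mid j$ and $i\leq n$, Lemma \ref{generators}(i) gives
$$A^j\equiv1,\qquad v_2^{sp^n}\equiv\lambda^{sp^n}\mod p^{i+1}.$$
The expansion of $\epsilon_m$ is only needed mod $p$, where $A=1$ and $\lambda^{p^r}=\tau^{p^{r+1}}-\tau^{p^r}$. For $m\geq2$, two telescoping sums yield
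$$\sum_{r=0}^{m-2}e_r\lambda^{p^r}=\sum_{r=0}^{m-2}\lambda^{p^r}+\sum_{r=0}^{m-3}\lambda^{p^r}\equiv\tau^{p^{m-1}}+\tau^{p^{m-2}}-2\tau\mod p.$$
Thus, for all indices \eqref{indices},
\begin{equation}\label{rhoformula}
\rho\phi\left(\frac{x_n^s}{p^{i+1}v_1^j}\right)=\frac{\lambda^{sp^n}}{p^{i+1}}-\frac sp\,\lambda^{sp^n-p^{m-1}}\left(\tau^{p^{m-1}}+\tau^{p^{m-2}}-2\tau\right),
\end{equation}
with the second summand omitted for $m\leq1$. The right-hand side has degree $sp^{n+1}$ in $\tau$, so it involves only weights up to $sp^{n+1}(p-1)$. This number is at most $k$ exactly when $j\leq sp^n$, which holds for all the elements \eqref{betas}. The formula now follows from Lemma \ref{expansion}(i).

For $m\geq2$, the second summand is the image under $\rho$ of $-sv_2^{sp^n-p^m}\epsilon_m/pA^j$. The form $\epsilon_m$ is $A^{p^m-p^{m-2}}$ times a form which is congruent to a power of $v_2$ mod $A$. So this element of $P_k$ vanishes if and only if $j\leq p^m-p^{m-2}$, and Lemma \ref{expansion}(ii) gives the last assertion.
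\end{proof}

\begin{proof}[\bf Proof of the Corollary]
By von Staudt's theorem, $\tau\equiv-2\sum_d\sigma_{p-2}(d)q^d$ mod $p$. Hence
$$v_2\equiv\tau(q^p)-\tau(q)\equiv2\sum_{p\nmid d}\sigma_{p-2}(d)q^d\mod p.$$
So $\Lambda$ exists and equals $v_2$ in $M_*/p$. Put $\Delta'=(\frac{-1}p)\Delta^{(p^2-1)/12}$. We claim that
\begin{equation}\label{secondorder}
v_2\equiv\Delta'\mod(p,A^2).
\end{equation}
Modulo $(p,A)$ this goes back to Landweber \cite{Lan}. It also follows from the proof of Lemma \ref{generators}, because $\Delta^{(p^2-1)/12}=(-1)^{(p+1)/2}$ on Deuring models \cite[section 1]{Ono}.

To improve the modulus, work in $M_*/p$ and let $B=E_{p+1}$. Recall from \cite{SwD} that $A$ and $B$ are coprime, and that there is a derivation $\partial$ with $\partial A=B$, $\partial B=-E_4A$ and $\partial\Delta=0$, for which $\theta=q\,d/dq$ acts in weight $w$ by $12\theta h=A\partial h+wBh$. It follows that
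$$12\,\partial\theta h\equiv(w+1)B\,\partial h\mod A.$$
By induction, $A$ divides $\partial\theta^rB$ for all $r\geq0$. Comparing weights and expansions gives $\theta^{p-2}B=-12v_2$, so $A$ divides $\partial v_2$. Write $v_2-\Delta'=Ah$ and apply $\partial$. Then $A$ divides $Bh$, hence $h$, which proves \eqref{secondorder}.

Since $j\leq2p^m$, we get $v_2^{p^m}\equiv(\Delta')^{p^m}$ mod $(p,A^j)$. Hence $v_2^{sp^n}\equiv(\Delta')^{sp^n}$ mod $(p^{i+1},A^j)$, and it remains to substitute into Lemma \ref{reduction}.
\end{proof}

\begin{rmk}
For $p=5$ we may take $\Lambda=\Delta^2+2\Delta E_4^3$. The image of $x_2$ modulo $(5,E_4^{29})$ is then
$$\Delta^{50}-\Lambda^{21}E_4^{24}\equiv\Delta^{50}+4\Delta^{42}E_4^{24}+3\Delta^{41}E_4^{27},$$
in agreement with the machine computation of \cite{BL}.
\end{rmk}

\subsection{The denominators of a divided congruence}

The idea is to make $\varphi$ homogeneous by multiplying with forms of weight one which are $p$-adically close to a unit at some cusps and close to zero at others. We then compare valuations at the two cusps of $\Gamma_0(p)$. This last step is an inequality of Deligne and Rapoport \cite[VII.3]{DR}; we include a proof, based on Serre's use of the trace \cite{Ser}.

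\begin{proof}[\bf Proof of Theorem \ref{denominators}]
Extend the $p$-adic valuation to a valuation $\nu$ of $\overline\Q$ with $\nu(p)=1$. For a form $h$ with coefficients in a number field, possibly with poles at the cusps, let $\nu(h)$ be the least valuation of its Fourier coefficients. Then $\nu(hh')=\nu(h)+\nu(h')$.

Choose $e\geq2$ such that $e-1+\nu(\varphi_w|\gamma)\geq0$ for all $w$ and all $\gamma\in SL_2(\Z)$, and put $\zeta=\exp(2\pi\sqrt{-1}/p^e)$. For nonzero $(a,b)\in(\Z/p^e)^2$, with $0\leq a<p^e$, Hecke's Eisenstein series
$$g_{a,b}=\frac12-\frac a{p^e}+\sum_{d\geq0}\frac{\zeta^bq^{d+a/p^e}}{1-\zeta^bq^{d+a/p^e}}-\sum_{d\geq1}\frac{\zeta^{-b}q^{d-a/p^e}}{1-\zeta^{-b}q^{d-a/p^e}}$$
is a holomorphic form of weight one and level $p^e$, and $g_{a,b}|\delta=g_{(a,b)\delta}$ for $\delta\in SL_2(\Z)$; see e.g.\ \cite[section 3]{Kato}. The form $h_{a,b}=-p^eg_{a,b}$ satisfies $\nu(h_{a,b}-a)\geq e-1$. For $\gamma\in\Gamma\backslash SL_2(\Z)$, consider the forms of weight $k$
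$$\Psi_{\gamma,(a,b)}=\sum_{w=0}^kh_{a,b}^{k-w}\,(\varphi_w|\gamma).$$
They satisfy $\Psi_{\gamma,(a,b)}|\delta=\Psi_{\gamma\delta,(a,b)\delta}$. By the choice of $e$, the form $\Psi_{\gamma,(a,b)}$ differs from $\sum_wa^{k-w}\varphi_w|\gamma$ by an integral series. So $\Psi_{1,(0,1)}-\varphi_k$ is integral, and by (K1) so is $\Psi_{\gamma,(a,b)}$ whenever $p\nmid a$.

Let $J$ be the set of indices $(\gamma,(a,b))$ with $p\mid a$ and $p\nmid b$, and let $-\mu$ be the least value of $\nu(\Psi)$ on $J$. It suffices to prove $\mu\leq k/(p-1)$, and we may assume $\mu>0$. Suppose that the least value is attained $r$ times, and let $H$ be the $r$th elementary symmetric function of the forms indexed by $J$. Exactly one monomial of $H$ has least valuation, so $\nu(H)=-r\mu$. The group $\Gamma_0(p)$ preserves $J$, whereas any $\delta\notin\Gamma_0(p)$ moves it into the set where $p\nmid a$. Thus $H$ is a holomorphic form of weight $kr$ for $\Gamma_0(p)$, and $\nu(H|\delta)\geq0$ for $\delta\notin\Gamma_0(p)$.

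The form $u=\Delta(q^p)/\Delta(q)^p$ for $\Gamma_0(p)$ has weight $-12(p-1)$ and is holomorphic away from the cusps. We have $u\equiv1$ mod $p$, and $\nu(u|\delta)=-12$ for $\delta\notin\Gamma_0(p)$. For positive integers $c,d$ with $12d/c<r\mu$, form the trace
$$\sum_{\delta\in\Gamma_0(p)\backslash SL_2(\Z)}(H^cu^d)|\delta.$$
It has level one and weight $ckr-12d(p-1)$. The term $\delta=1$ has valuation $-cr\mu$, and all other terms have valuation at least $-12d>-cr\mu$. After rescaling, the trace therefore has the same reduction as $H^c$, which is a nonzero power series without negative powers of $q$.

This forces the weight to be nonnegative. Indeed, multiply by a power $\Delta^t$ to obtain a holomorphic form. Its reduction is nonzero and vanishes to order at least $t$, so its weight is at least $12t$ by Sturm's bound. Hence $12d/c\leq kr/(p-1)$. Letting $12d/c$ tend to $r\mu$ gives $\mu\leq k/(p-1)$.
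\end{proof}

\subsection{Determining the isogeny-invariant elements}

Let $I_k\subset P_k$ consist of the classes of those $g\in V_k$ with
$$\ell^kg(q^\ell)-g(q)\in\Rq+M_k\bigl(\Gamma\cap\Gamma_0(\ell)\bigr)\otimes\Q\quad\text{for all }\ell\in L.$$
For $p\geq5$ the following result is due to Behrens \cite{Beh}, and rests on the density theorem of \cite{BLaw}. We adapt the argument to our levels.

\begin{prop*}
For $k\geq2$, the orientation induces an isomorphism $H^{0,2k}\cM^2\cong I_k$.
\end{prop*}

\begin{proof}
Let $X$ and $X_\ell$ be the compactified moduli stacks over $R$ of levels $\Gamma$ and $\Gamma\cap\Gamma_0(\ell)$. Their stabilizers have order prime to $p$, and $H^1(\omega^k)$ vanishes on them for $k\geq2$. An element $g\in V_k$ defines a section of $\omega^k\otimes\Q/\Z$ on the ordinary locus of $X$. Its class in $P_k$ is the polar part of this section along the supersingular locus.

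Let $\pi\colon E\to E'$ be the universal isogeny over $X_\ell$. Since $\ell\equiv1$ mod $N$, the section $\pi^*g(E')-g(E)$ has expansion $\ell^kg(q^\ell)-g(q)$. By (K3) and the vanishing of $H^1$, the congruence defining $I_k$ says exactly that this section has no polar part.

Now extend scalars to $W=W(\overline\F_p)$, which is faithfully flat over $R$. By the Serre--Tate theorem, a polar part is a family of elements
$$y_x\in\mathcal L_x=\omega^k\otimes W[\![u_1]\!]/(p^\infty,u_1^\infty),$$
indexed by the supersingular points $x$ of $X$ and compatible with their isomorphisms. Here $W[\![u_1]\!]$ is the Lubin--Tate ring of the formal group at $x$. An isogeny $x\to x'$ of degree $\ell$ induces an isomorphism of formal groups, and hence identifies $\mathcal L_x$ with $\mathcal L_{x'}$. The family lies in $I_k\otimes W$ if and only if all these identifications, for $\ell\in L$, carry $y_x$ to $y_{x'}$. In particular, $\phi$ maps $H^{0,2k}\cM^2$ into $I_k$.

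Fix $x$, with underlying curve $E$. Then $\cO=\mathrm{End}(E)$ is a maximal order in the quaternion algebra $\mathcal B$ ramified at $p$ and $\infty$, and the Morava stabilizer group is $\mathbb S=\cO_p^\times$. It acts on $\mathcal L_x$ with open stabilizers. Let $\Sigma$ be the set of $\alpha\in1+N\cO$ whose degree is a product of primes in $L$. Such an $\alpha$ preserves the level structure and factors into isogenies with degrees in $L$ and an isomorphism. So it fixes $y_x$ for every $y\in I_k\otimes W$.

We claim that $\Sigma$ generates a dense subgroup of $\mathbb S$. Let $\ell\in L$, and let $\sigma_p\in\mathbb S$ have reduced norm $n_0\in\{1,\ell\}$. Choose $\beta\in\mathcal B$ of norm $n_0$. For each prime $r\neq p,\ell$, choose $\sigma_r\in\cO_r^\times\cong GL_2(\Z_r)$ of norm $n_0$ and congruent to $1$ mod $N$; this is possible since $\ell\equiv1$ mod $N$. As $\mathcal B$ splits at $\ell$, strong approximation \cite[III.4]{Vig} allows us to approximate $(\beta^{-1}\sigma_r)_{r\neq\ell}$ by an element of $\mathcal B$ of norm one. Multiplying by $\beta$, we obtain elements of $1+N\cO[1/\ell]$ of norm $n_0$ which are arbitrarily close to $\sigma_p$. Each of them is an element of $\Sigma$ divided by a power of $\ell\in\Sigma$. Thus the closed subgroup generated by $\Sigma$ contains the kernel of the norm, and its image under the norm contains $L$. It is therefore all of $\mathbb S$.

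Consequently, we have maps
$$H^{0,2k}\cM^2\otimes W\longrightarrow I_k\otimes W\longrightarrow\mathcal L_x^{\,\mathbb S}.$$
Their composite is an isomorphism, by Morava's change of rings theorem \cite{Mor} and Galois descent. The second map is injective. Indeed, for $p\leq3$ there is only one supersingular point, and for $p\geq5$ any two supersingular curves are joined by an isogeny of $\ell$-power degree. Hence the first map is an isomorphism.
\end{proof}

\subsection{The image of the $f$--invariant}

We use the following part of the computation of the 2--line, from \cite[sections 6 and 7]{MRW} and \cite{Shi}. In positive degrees, $H^0\cM^2$ is generated by $H^0\cN^2$ together with the elements
\begin{equation}\label{phantoms}
x_n/pv_1^j\qquad(n\geq2,\ p^n<j\leq a_n)
\end{equation}
and, if $p=2$, the element $x_2/8y_1$, where $y_1=v_1^2-4v_1^{-1}v_2$. The elements \eqref{phantoms} have weights $k$ with $p^{n+1}-p^{n-1}\leq k/(p-1)<p^{n+1}$, and $x_2/8y_1$ has weight $10$. So there is at most one additional generator in each weight. Moreover, at $p=2$ we have $\Ext^{2,20}\cong\Z/4\oplus\Z/2$, generated by $\beta_{4/2,2}$ and $\alpha_1\bar\alpha_9$.

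\begin{proof}[\bf Proof of Theorem \ref{image}]
For $k=1$ the target of the injective map $f$ is zero, so assume $k\geq2$.

\medskip\noindent\emph{Step 1: the image lies in $C_k$.}
Let $\varphi=\xi(G,F)$, and let $F_\ell$ be the law over $\Rq$ obtained by applying $\Theta_\ell$ to the coefficients of $F$. It is strictly isomorphic to the law with logarithm $\ell^{-1}\log_G(\ell x)$, hence to $G$ and to $F$. By \eqref{cocycle},
$$\Theta_\ell\varphi-\varphi=\xi(G,F_\ell)-\xi(G,F)\equiv\xi(F,F_\ell).$$
The right-hand side is a rational form of weight $k$ for $\Gamma\cap\Gamma_0(\ell)$.

\medskip\noindent\emph{Step 2: the obstruction to homogeneity.}
Let $\varphi$ satisfy \eqref{congruence}, fix $\ell\in L$, and put $\chi=\psi^a\varphi-\varphi$. The operator $\psi^a$ commutes with $\Theta_\ell$, fixes forms of weight $k$, and preserves integrality by (K1). Hence $\Theta_\ell\chi\equiv\chi$. Applying (K1) again, we see that the sums $\chi^{(r)}=\sum_w\ell^{rw}\chi_w$ satisfy
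$$\chi^{(r+1)}(q^\ell)\equiv\chi^{(r)}(q)\qquad(r\geq0).$$
By induction on $d\geq1$, simultaneously for all $r$, the coefficient of $q^d$ in $\chi^{(r)}$ is integral. Thus $\psi^a\varphi-\varphi$ is congruent to a constant $c(a)\in\Q/R$.

The function $c$ is a $p$-adically locally constant crossed homomorphism. Adding a constant to $\varphi$ changes it by a coboundary, and adding an element of $D_k+M_k\otimes\Q$ does not change it. We obtain a homomorphism
$$o\colon C_k\longrightarrow H^1\bigl(\Z_p^\times,\Q_p/\Z_p(k)\bigr).$$
The target is zero for odd $p$ and has order two for $p=2$.

By (K2), the classes in $\ker o$ are those elements of $C_k$ which have a representative $\varphi\equiv g$ with $g\in V_k$. For any $\varphi\equiv g$ we have $\Theta_\ell\varphi\equiv\ell^kg(q^\ell)$, so $\varphi$ satisfies \eqref{congruence} if and only if $g$ defines an element of $I_k$. The Proposition therefore gives
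\begin{equation}\label{kernel}
\ker o=\rho\phi\bigl(H^{0,2k}\cM^2\bigr)\cap\bigl(\DD_k\otimes\Q/\Z\bigr).
\end{equation}

\medskip\noindent\emph{Step 3: the additional generators.}
By Lemma \ref{expansion}(i), $\rho\phi(H^{0,2k}\cN^2)$ lies in the image of $f$. Next, let $y$ be one of the elements \eqref{phantoms}; it has order $p$. By \eqref{rhoformula}, $\rho\phi(y)=P(\tau)/p$, where $P$ is a monic integral polynomial of degree $r=p^{n+1}$. Here $k<r(p-1)$, since $j>p^n$. Suppose that $\rho\phi(y)$ lies in $\DD_k\otimes\Q/\Z$. Then there is $\varphi\in D_k\otimes\Q$ with
$$P(\tau)/p-\varphi\in D_{r(p-1)}.$$
The component of weight $r(p-1)$ of this divided congruence is $A^r/p^{r+1}$, which contradicts Theorem \ref{denominators}. Together with \eqref{kernel}, this shows that $\ker o$ is contained in the image of $f$ unless $(p,k)=(2,10)$. In particular, the theorem is proved for odd $p$.

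Now let $(p,k)=(2,10)$. We have $x_2\equiv v_2^4$ mod $v_1^2$, and \eqref{modp} gives
$$\phi\left(\frac{x_2}{8y_1}\right)=\phi\left(\frac{x_2}{8v_1^2}+\frac{x_2v_2}{2v_1^5}\right)=\frac{v_2^4}{8A^2}+\frac{v_2^5}{2A^5}+\frac{v_2^4}{2A^2}.$$
Since $A^{-2}\equiv1+4\lambda$ and $v_2^4\equiv\lambda^4$ mod $8$, the expansion of this element is congruent to $5\lambda^4/8$. This sum involves only weights up to $8$, so it lies in $\ker o$ by \eqref{kernel}. Hence $\ker o$ is generated by $\lambda^4/8$ and elements of the image of $f$. By Theorem \ref{formula}, $\lambda^4/4=f(\beta_{4/2,2})$, which has order four. So $\lambda^4/8$ has order eight, and it is not in the image because $\Ext^{2,20}$ has exponent four.

\medskip\noindent\emph{Step 4: the map $o$ at $p=2$.}
It remains to show that $C_k$ is the sum of $\ker o$ and the image of $f$.

Suppose first that $k\neq3$, and put $t=k-1$. The generator $\bar\alpha_t$ of $\Ext^{1,2t}$ is the coboundary of $x/2^e$, where $x\in BP_{2t}$ is congruent to $v_1^t$ mod $2$. Here $e=1$ for odd $t$, and $e=\nu(t)+2$ for even $t\geq4$ \cite{MRW}. The product $\alpha_1\bar\alpha_t$ is the coboundary of $\xi=v_1(\eta_R(x)-x)/2^{e+1}$. Its $f$--invariant is therefore (cf.\ \cite{vBprod})
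$$\varphi=\bigl(\phi(x)-b\bigr)/2^{e+1},$$
where $b\in R^\times$ is the value of $x$ on $G$. Since $2\varphi$ is integral and $\psi^a\varphi=a\varphi+b(a-a^k)/2^{e+1}$, we find
$$c(a)=b(a-a^k)/2^{e+1}.$$
If $k$ is even, then $c(-1)=1/2$, whereas all coboundaries vanish at $-1$. If $k$ is odd, then $c(-1)=0$ and $c(5)=1/2$. In that case a coboundary $(a^k-1)c_0$ which vanishes at $-1$ has $2c_0=0$, and so it also vanishes at $5$. In both cases $o(\varphi)\neq0$, which suffices because the target of $o$ has order two.

Finally, we show that $o=0$ for $k=3$. A class in $C_3$ is represented by $\varphi=b_1A+b_2A^2$ with $b_1,b_2\in\Q$. By Step 2, $\psi^{-1}\varphi-\varphi=-2b_2A^2$ is congruent to a constant, so $8b_2\in R$. As $A^2/8\equiv1/8+v_2/2$, the class of $b_2A^2$ is zero, and we may assume $b_2=0$. Likewise, $\psi^5\varphi-\varphi=24b_1A$ gives $16b_1\in R$. If $8b_1\in R$, then $\psi^a\varphi-\varphi=(a^2-1)b_1A$ is integral, and $o(\varphi)=0$.

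Otherwise $16b_1$ is a unit. For $\ell\in L$, consider the integral form of weight one
$$g=\frac{\ell A(q^\ell)-A(q)}2=\frac{\ell-1}2-3q+\cdots.$$
Condition \eqref{congruence} provides a form $h$ of weight three on $X_\ell$ with $h\equiv g$ mod $8$. Then $h'=(A^2g-h)/4$ is an integral form of weight three, and $h'\equiv\lambda g$ mod $2$. Hence $Ah'=v_2g$ as forms of weight four mod $2$. Since $A$ and $v_2$ have no common zero, $g/A$ is a regular function on the special fibre of $X_\ell$, and is thus constant. This is impossible, because the coefficient of $q$ in $g$ is odd.
\end{proof}

\end{document}
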